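\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bbar}{\bar{b}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\zbar}{\bar{z}}

\def\seq{\subseteq}
\def\Def{\operatorname{Def}}
\def\tp{\operatorname{tp}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\kM{\mathfrak{M}}
\def\bP{\mathbb{P}}

\title[Associativity without smooth measures]{Associativity of the Morley product in NIP theories without smooth measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Conant and Gannon's theorem that the Morley product of invariant Keisler measures is associative in NIP theories. The theory of smooth measures is replaced by sampling from a finite probability space, followed by compactness.
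\end{abstract}

\maketitle

Throughout, $\cU$ is a monster model of a complete $\cL$-theory $T$, and $M,N$ are small elementary submodels. Write $\kM_x(\cU)$ for the set of finitely additive probability measures on the algebra $\Def_x(\cU)$ of definable subsets of $\cU^x$. This is a compact Hausdorff space, being closed in $[0,1]^{\Def_x(\cU)}$, and the global types form the closed subset of $\{0,1\}$-valued measures. For $\mu\in\kM_x(\cU)$, we identify $\mu|_M$ with the unique regular Borel measure on $S_x(M)$ that agrees with $\mu$ on clopen sets.

Call $\mu$ \textbf{invariant} over $M$ if, for every $\cL_M$-formula $\phi(x,y)$, the value $\mu(\phi(x,b))$ depends only on $\tp(b/M)$. We denote the resulting function by $F^\phi_\mu\colon S_y(M)\to[0,1]$. If all of these functions are Borel, then $\mu$ is \textbf{Borel-definable} over $M$ (and hence over any larger small model). The \textbf{Morley product} of such a $\mu$ with any $\nu\in\kM_y(\cU)$ is the measure in $\kM_{xy}(\cU)$ given by
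\[
(\mu\otimes\nu)(\phi(x,y))=\int_{S_y(M)}F^\phi_\mu\,d\nu,
\]
where $M$ is enlarged to contain the parameters of $\phi$; the choice of $M$ is immaterial. When $T$ is NIP, invariance over $M$ implies Borel-definability over $M$ \cite[Corollary 4.9]{HP}. Since a product of invariant measures is invariant, both $(\mu\otimes\nu)\otimes\lambda$ and $\mu\otimes(\nu\otimes\lambda)$ then make sense whenever $\mu$ and $\nu$ are invariant.

Conant and Gannon \cite{CG} gave two proofs that these measures are equal, after Krupi\'{n}ski noticed a gap in the argument outlined in \cite[Chapter 7]{NIPguide}. A shorter proof, due to Conant, Gannon, and Hanson, is in \cite[Section 2]{CGH}. All three rest on the existence of smooth extensions and on the structure theory of smooth measures. The proof below needs neither. Associativity is easy when $\lambda$ is a type, and we reduce directly to that case. Section \ref{sec:prelim} proves the one proposition needed for the reduction, and Section \ref{sec:main} deduces the theorem. In Section \ref{sec:extra}, we compare the argument with earlier work and observe that it applies to a single NIP formula in any theory.

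\section{Preliminaries on sampling}\label{sec:prelim}

We quote two classical inequalities about finite sets.

\begin{fact}\label{fact:finite}$~$
\begin{enumerate}[$(a)$]
\item \textnormal{(Sauer \cite{Sauer}, Shelah \cite{Shelah})} A family of sets of VC-dimension at most $d$ has at most $(m+1)^d$ traces on any set of at most $m$ points.
\item \textnormal{(Hoeffding \cite{Hoeff})} If $v\in[-1,1]^n$, $\epsilon>0$, and $s_1,\ldots,s_n\in\{-1,1\}$ are independent uniform signs, then $\bP\big(|\frac{1}{n}\sum_{i=1}^n s_iv_i|>\epsilon\big)\leq 2e^{-\epsilon^2n/2}$.
\end{enumerate}
\end{fact}

An $\cL_{\cU}$-formula $\phi(w;z)$ is \textbf{NIP} if the family $\{\phi(a,\cU):a\in\cU^w\}$ has finite VC-dimension. In an NIP theory, this holds for all formulas. We identify formulas with their $\{0,1\}$-valued indicator functions. Given $\phi(w;z)$, $\epsilon>0$, and $n\geq 1$, let $\zbar=(z_1,\ldots,z_n)$ and $\zbar'=(z'_1,\ldots,z'_n)$ consist of new copies of $z$, and set
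\[
\Delta(w,\zbar,\zbar')=\frac{1}{n}\sum_{i=1}^n\big(\phi(w,z_i)-\phi(w,z'_i)\big),
\qquad
\theta(\zbar,\zbar'):=\exists w\,\big(|\Delta(w,\zbar,\zbar')|>\epsilon\big).
\]
The condition $|\Delta|>\epsilon$ is a Boolean combination of the formulas $\phi(w,z_i)$ and $\phi(w,z'_i)$, so $\theta$ is an $\cL_{\cU}$-formula.

If $\eta\in\kM_u(\cU)$ and $u'$ is a subtuple of $u$, then the \textbf{marginal} $\eta|_{u'}$ is the restriction of $\eta$ to formulas in $u'$. We do not distinguish between measures that differ only by a renaming of variables.

\begin{proposition}\label{prop:sample}
Suppose $\phi(w;z)$ is NIP and $\epsilon>0$. Then there is $n\geq 1$ such that, for every $\lambda\in\kM_z(\cU)$, some $\omega\in\kM_{\zbar\zbar'}(\cU)$ satisfies:
\begin{enumerate}[$(i)$]
\item $\omega|_{z_i}=\lambda$ for all $i\leq n$,
\item $\omega|_{z'_i}$ is a type for all $i\leq n$, and
\item $\omega(\theta(\zbar,\zbar'))\leq\epsilon$.
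\end{enumerate}
\end{proposition}
\begin{proof}
Let $d$ be the VC-dimension of $\{\phi(a,\cU):a\in\cU^w\}$, and choose $n$ so that $2(2n+1)^de^{-\epsilon^2n/2}\leq\epsilon$.

The pairs $(\lambda,\omega)$ satisfying $(i)$--$(iii)$ form a closed subset of the compact space $\kM_z(\cU)\times\kM_{\zbar\zbar'}(\cU)$. So the set of $\lambda$ for which a suitable $\omega$ exists is closed. The measures concentrating on finite subsets of $\cU^z$ are dense in $\kM_z(\cU)$: to match a given measure on a finite subalgebra of $\Def_z(\cU)$, place the mass of each atom at one of its points. Hence we may assume that $\lambda$ concentrates on a finite subset of $\cU^z$.

Draw $b_1,\ldots,b_n,c_1,\ldots,c_n$ according to $\lambda$, along with uniform signs $s_1,\ldots,s_n$, all independently. Let $(\bbar^s,\cbar^s)$ be the result of exchanging $b_i$ and $c_i$ whenever $s_i=-1$. Then $(\bbar^s,\cbar^s)$ has the same distribution as $(\bbar,\cbar)$ and, for $a\in\cU^w$,
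\[
\Delta(a,\bbar^s,\cbar^s)=\frac{1}{n}\sum_{i=1}^ns_iv_i(a),\quad\text{where } v_i(a)=\phi(a,b_i)-\phi(a,c_i).
\]
For each value of $(\bbar,\cbar)$, the vector $v(a)\in\{-1,0,1\}^n$ takes at most $(2n+1)^d$ values as $a$ varies, by Fact \ref{fact:finite}$(a)$. Applying Fact \ref{fact:finite}$(b)$ to each of these vectors, and then averaging over $(\bbar,\cbar)$, we get
\[
\bP\big(\theta(\bbar,\cbar)\big)=\bP\big(\theta(\bbar^s,\cbar^s)\big)\leq 2(2n+1)^de^{-\epsilon^2n/2}\leq\epsilon.
\]
As $\bbar$ and $\cbar$ are independent, there is a fixed value $\cbar^*$ of $\cbar$ with $\bP(\theta(\bbar,\cbar^*))\leq\epsilon$. Take $\omega$ to be the distribution of $(\bbar,\cbar^*)$.
\end{proof}

\section{Associativity}\label{sec:main}

The idea is to multiply the measure $\omega$ from Proposition \ref{prop:sample} by $\mu$ and $\nu$, using either bracketing. Since $\theta$ quantifies over $w=(x,y)$, the average $\Delta$ is small with high probability under \emph{any} measure having $\omega$ as a marginal. This will let us replace $\lambda$ by the same average of types on both sides of the associative law.

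We first check two basic properties of Morley products, valid in any theory. Both come from the usual change of variables. Namely, suppose $f\colon X\to Y$ is a continuous map of Stone spaces, with regular Borel probability measures $\alpha$ on $X$ and $\beta$ on $Y$. If $\alpha(f^{-1}(C))=\beta(C)$ for all clopen $C\seq Y$, then
\begin{equation*}
\int_Y F\,d\beta=\int_X F\circ f\,d\alpha\quad\text{for all bounded Borel $F$.}\tag{$\ast$}
\end{equation*}
Indeed, the pushforward $f_*\alpha$ is regular because $f$ takes compact sets to compact sets. It agrees with $\beta$ on clopen sets, and so equals $\beta$.

\begin{lemma}\label{lem:easy}
Suppose $\mu\in\kM_x(\cU)$ is Borel-definable.
\begin{enumerate}[$(a)$]
\item If $\eta\in\kM_u(\cU)$ and $u'$ is a subtuple of $u$, then $(\mu\otimes\eta)|_u=\eta$ and $(\mu\otimes\eta)|_{xu'}=\mu\otimes(\eta|_{u'})$.
\item If $\nu\in\kM_y(\cU)$ and $\mu\otimes\nu$ are Borel-definable, then $\mu\otimes(\nu\otimes r)=(\mu\otimes\nu)\otimes r$ for any type $r\in S_z(\cU)$.
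\end{enumerate}
\end{lemma}
\begin{proof}
In each part, we evaluate both sides on a formula $\phi$, working over a model $M$ that contains its parameters and witnesses the Borel-definability assumptions.

$(a)$ If $\phi$ does not involve $x$, then $F^\phi_\mu$ is the indicator function of $\phi$, which gives the first equality. The second is $(\ast)$ for the restriction map $S_u(M)\to S_{u'}(M)$.

$(b)$ Choose $c\models r|_M$ and $N\supseteq Mc$, and let $f\colon S_y(N)\to S_{yz}(M)$ send $\tp(b/N)$ to $\tp(b,c/M)$. For any $\cL_M$-formula $\psi(y,z)$, the preimage of $\psi(y,z)$ under $f$ is $\psi(y,c)$, and $(\nu\otimes r)(\psi(y,z))=\nu(\psi(y,c))$. So $(\ast)$ yields
\begin{multline*}
(\mu\otimes(\nu\otimes r))(\phi)=\int_{S_{yz}(M)}F^\phi_\mu\,d(\nu\otimes r)=\int_{S_y(N)}F^{\phi(x,y,c)}_\mu\,d\nu\\
=(\mu\otimes\nu)(\phi(x,y,c))=((\mu\otimes\nu)\otimes r)(\phi),
\end{multline*}
as required.
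\end{proof}

\begin{theorem}[Conant--Gannon]\label{thm:main}
Let $T$ be NIP. Then $(\mu\otimes\nu)\otimes\lambda=\mu\otimes(\nu\otimes\lambda)$ for all invariant $\mu\in\kM_x(\cU)$ and $\nu\in\kM_y(\cU)$, and all $\lambda\in\kM_z(\cU)$.
\end{theorem}
\begin{proof}
Put $w=(x,y)$, and fix an $\cL_{\cU}$-formula $\phi(w;z)$ and $\epsilon>0$. Take $n$ and $\omega$ from Proposition \ref{prop:sample}, and let $r_i$ be the type $\omega|_{z'_i}$. For a global measure $\eta$ in variables disjoint from $w$, write
\[
P_1(\eta)=(\mu\otimes\nu)\otimes\eta\quad\text{and}\quad P_2(\eta)=\mu\otimes(\nu\otimes\eta).
\]
Let $k\in\{1,2\}$. By Lemma \ref{lem:easy}$(a)$, applied once if $k=1$ and twice if $k=2$,
\[
P_k(\omega)|_{\zbar\zbar'}=\omega,\qquad P_k(\omega)|_{wz_i}=P_k(\lambda),\qquad P_k(\omega)|_{wz'_i}=P_k(r_i).
\]
Since $|\Delta|\leq 1$, the definition of $\theta$ gives $|\Delta(w,\zbar,\zbar')|\leq\epsilon+\theta(\zbar,\zbar')$ everywhere. Hence
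\[
\left|P_k(\lambda)(\phi)-\frac{1}{n}\sum_{i=1}^nP_k(r_i)(\phi)\right|=\left|\int\Delta\,dP_k(\omega)\right|\leq\epsilon+\omega(\theta)\leq 2\epsilon.
\]
By Lemma \ref{lem:easy}$(b)$, the sum on the left does not depend on $k$. Thus $P_1(\lambda)(\phi)$ and $P_2(\lambda)(\phi)$ differ by at most $4\epsilon$, and letting $\epsilon\to 0$ completes the proof.
\end{proof}

\section{Final Remarks}\label{sec:extra}

\subsection{Comparison with earlier work}
The shortest previous proof that we know of is the one in \cite[Section 2]{CGH}. It replaces $\lambda$ by a smooth extension of $\lambda|_M$, and then observes that both bracketings are separated amalgams of $\mu\otimes\nu$ with that extension. This last step is brief, but it depends on three results:
\begin{enumerate}[$(1)$]
\item Keisler's theorem that smooth extensions exist in NIP theories, which is proved by building a transfinite chain of extensions of measures (see \cite[Theorem 3.26]{Keis} and \cite[Proposition 7.9]{NIPguide});
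\item the uniform approximation of formulas from inside and outside with respect to a smooth measure \cite[Lemma 2.3]{HPS};
\item the uniqueness of separated amalgams with a smooth measure \cite[Corollary 2.5]{HPS}.
\end{enumerate}
The proofs in \cite{CG} use these too, as well as closure of smooth measures under products. Here all of this is replaced by Proposition \ref{prop:sample}, which was proved in full from Fact \ref{fact:finite}. No measure has to be extended to a larger model, and no factors are commuted. The Fubini identity for Borel sets that caused the original gap (see \cite[Section 3.2]{CG}) does not arise either, since the only change of variables is along continuous maps.

Several ingredients have precedents. Comparing both bracketings to a common finite average is the plan of the first proof in \cite{CG}. The exchange of $b_i$ and $c_i$ is the symmetrization argument of Vapnik and Chervonenkis \cite{VC}. Passing to a limit with a sample size that does not depend on the measure is also how one shows that pseudofinite measures in NIP theories are generically stable (see \cite[Section 1]{SimNote}). Integrating a sample average against a measure under which most samples are good is familiar from work on frequency interpretation measures, such as \cite[Section 5]{CGH} and \cite[Section 2]{CGH2}.

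Finally, Proposition \ref{prop:sample} refines Hrushovski and Pillay's approximation of a measure by an average of types (see \cite[Section 4]{HP} and \cite[Proposition 7.11]{NIPguide}). That result controls $\phi(a,z)$ for each parameter $a\in\cU^w$. Recording the approximation in a joint measure $\omega$ is what allows us to keep $w$ as a free variable, and so to apply it to the rightmost factor of an iterated product.

\subsection{NIP formulas in arbitrary theories}
Apart from ensuring that the products are defined, we used NIP only for the formula being evaluated. So the same proof establishes the following for arbitrary $T$. If $\mu$, $\nu$, and $\mu\otimes\nu$ are Borel-definable, and $\lambda$ is any global measure, then $(\mu\otimes\nu)\otimes\lambda$ and $\mu\otimes(\nu\otimes\lambda)$ agree on every formula $\phi(x,y;z)$ that is NIP for the indicated partition. The assumption on $\phi$ cannot be dropped, by the example in \cite[Section 3.3]{CGH}.

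\end{document}
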